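\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{obs}[lem]{Observation}
\newtheorem{para}[lem]{}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\xra}{\xrightarrow}

\begin{document}

\title{Foxby equivalence by way of pairings}
\author{Claude}
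\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Holm and White on Foxby equivalence
and on the structure of the Auslander and Bass classes, over arbitrary
associative rings. An $R$-module and an $S$-module are treated together as one
object, a pairing. The two classes then become the two components of one class
of pairings, and their characterizations become the two components of one
exact complex. The homological input is that Ext and Tor can be computed in
either variable.
\end{abstract}

\maketitle

\section*{Introduction}

A semidualizing module $C$ over a commutative noetherian ring determines two
classes of modules, the Auslander class and the Bass class, which
Foxby~\cite{Fox} showed to be equivalent. Xu~\cite[(5.5.4), (5.5.5)]{Xu}
described these classes by doubly infinite exact complexes when $C$ is
dualizing, and Enochs--Holm~\cite[(3.6), (3.7)]{EH} did so for semidualizing
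$C$. Holm--White~\cite{HW} established both results for a semidualizing
bimodule ${}_SC_R$ over arbitrary rings. This paper gives a simpler proof of
their main theorems, in the same generality.

The Auslander and Bass classes are each defined by three conditions, and the
two lists are usually handled by separate, dual arguments. In
Section~\ref{sec:pair} we replace the two lists by one. A \emph{pairing}
consists of an $R$-module $M$, an $S$-module $N$, and a multiplication
$C\times M\to N$. It is \emph{perfect} if the multiplication gives
$C\otimes_RM\cong N$ and $M\cong\Hom_S(C,N)$, and the higher Tor and Ext
groups vanish. The Auslander class consists of the modules $M$, and the Bass
class of the modules $N$, that occur in perfect pairings.

One can test whether a pairing is perfect by resolving $C$ or by resolving the
pairing. Section~\ref{sec:foxby} uses the first test to prove the following
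result, which is \cite[Theorem 1]{HW}. The notation is explained in
Section~\ref{sec:back}.

\begin{intthm}[Foxby equivalence]\label{thm1}
For a semidualizing bimodule ${}_SC_R$ there are inclusions
\[
\begin{array}{ccccccc}
\PP(R)&\subseteq&\F(R)&\subseteq&\A_C(R)&\supseteq&\I_C(R)\\[2pt]
\downarrow\,\uparrow&&\downarrow\,\uparrow&&\downarrow\,\uparrow&&
\downarrow\,\uparrow\\[2pt]
\PP_C(S)&\subseteq&\F_C(S)&\subseteq&\B_C(S)&\supseteq&\I(S),
\end{array}
\]
and in each column the downward functor $C\otimes_R-$ and the upward functor
$\Hom_S(C,-)$ are quasi-inverse equivalences.
\end{intthm}

Section~\ref{sec:char} uses the second test. A single argument there gives the
next result, which is \cite[Theorem 2]{HW}, and its counterpart for the Bass
class, Theorem~\ref{thmB}.

\begin{intthm}\label{thm2}
Let ${}_SC_R$ be semidualizing and let $M$ be an $R$-module. Then
$M\in\A_C(R)$ precisely when some complex of $R$-modules
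\[
X=\ \cdots\to P_1\to P_0\to U^0\to U^1\to\cdots
\]
has the following properties:
\begin{enumerate}[\quad\rm(a)]
\item $X$ is exact;
\item the $P_i$ are projective (alternatively, flat);
\item the $U^i$ are $C$-injective;
\item $\Coker(P_1\to P_0)\cong M$;
\item $C\otimes_RX$ is exact.
\end{enumerate}
For $M\in\A_C(R)$, one may take $X$ to be the splice of any projective
(alternatively, flat) resolution of $M$ with any proper $C$-injective
coresolution of $M$.
\end{intthm}

The proof of Theorem~\ref{thm1} in \cite{HW} uses tensor evaluation and Hom
evaluation for Ext and Tor, diagrams comparing these with the unit and counit
of the adjunction, and the triangle identities. The proof of
Theorem~\ref{thm2} adds the existence of $C$-injective preenvelopes and the
five lemma, and the Bass class needs the dual argument. The shortest earlier
route to Theorem~\ref{thm2} that we know is that of
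Takahashi--White~\cite[(2.1)--(2.3)]{TW}, written for commutative rings. It
takes Foxby equivalence and the existence of proper resolutions from
\cite{HW}, and it also treats the two classes separately. Other treatments
include Celikbas--Holm~\cite{CH} and Ferraro--Lyle~\cite{FL} for the
equivalence, and Tang--Huang~\cite{TH} for proper resolutions. In the proof
below, the evaluation isomorphisms reduce to associativity of matrix
multiplication. No triangle identity, diagram chase, limit argument, or theorem
on covers and envelopes is used, and the two characterizations come from the
same complex.

Several of the ingredients are known. Pairings are the modules over the
triangular matrix ring
$\left(\begin{smallmatrix}S&C\\0&R\end{smallmatrix}\right)$;
see~\cite[III.2]{ARS}. The computation in Lemma~\ref{test} is essentially that
of \cite[(2.2)]{TW}, and its formulation resembles the description by
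Auslander--Platzeck--Todorov~\cite{APT} of the classes $\mathbb P_\infty$ and
$\mathbb I_\infty$ attached to an idempotent. The coresolutions of $R$ and $S$
in Lemma~\ref{types} go back to Wakamatsu~\cite{Wak}. Sun~\cite{Sun} gave
descriptions of the two classes as orthogonal classes, which are close in
spirit to~\ref{matrices}. The contribution of this paper is to derive all three
theorems from the one notion of a perfect pairing.

\section{Background}\label{sec:back}

We fix notation and list the standard facts that the proofs use.

\begin{para}
The rings $R$ and $S$ are associative with identity, and $C={}_SC_R$ is a
bimodule. Modules are left modules unless we say otherwise. A class of modules
is closed under isomorphisms and is viewed as a full subcategory. We write
\[
T=C\otimes_R-\qquad\text{and}\qquad H=\Hom_S(C,-).
\]
The natural maps $\mu_M\colon M\to HTM$ and $\nu_N\colon THN\to N$ are given by
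$\mu_M(x)(c)=c\otimes x$ and $\nu_N(c\otimes\varphi)=\varphi(c)$.
\end{para}

\begin{para}\label{sd}
The bimodule $C$ is \emph{semidualizing} if both ${}_SC$ and $C_R$ have
resolutions by finitely generated projective modules, and
\begin{enumerate}[\quad(i)]
\item the homothety $R\to\Hom_S(C,C)$ is bijective and
$\Ext^{\geqslant1}_S(C,C)=0$;
\item the homothety $S\to\Hom_{R^{\mathrm{op}}}(C,C)$ is bijective and
$\Ext^{\geqslant1}_{R^{\mathrm{op}}}(C,C)=0$.
\end{enumerate}
The two resolutions can be chosen to consist of finitely generated free
modules: add suitable complexes $0\to P\xra{=}P\to0$ in degrees $(1,0)$, then
$(2,1)$, and so on.
\end{para}

\begin{para}\label{AB}
The \emph{Auslander class} $\A_C(R)$ and the \emph{Bass class} $\B_C(S)$ are
defined by
\begin{align*}
M\in\A_C(R)&\iff \Tor^R_{\geqslant1}(C,M)=0=\Ext_S^{\geqslant1}(C,TM)
\text{ and $\mu_M$ is bijective},\\
N\in\B_C(S)&\iff \Ext_S^{\geqslant1}(C,N)=0=\Tor^R_{\geqslant1}(C,HN)
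\text{ and $\nu_N$ is bijective}.
\end{align*}
Let $\PP(R)$, $\F(R)$, and $\I(S)$ be the classes of projective $R$-modules,
flat $R$-modules, and injective $S$-modules. The classes of
\emph{$C$-projective}, \emph{$C$-flat}, and \emph{$C$-injective} modules are
\[
\PP_C(S)=T\PP(R),\qquad \F_C(S)=T\F(R),\qquad \I_C(R)=H\I(S).
\]
\end{para}

\begin{para}\label{proper}
A complex $U^+=0\to M\to U^0\to U^1\to\cdots$ with all $U^i\in\I_C(R)$ is a
\emph{proper $C$-injective coresolution} if $\Hom_R(U^+,HI)$ is exact for every
injective $S$-module $I$. By adjunction this complex is $\Hom_S(TU^+,I)$. Since
every module embeds in an injective one, properness means that $TU^+$ is exact.

A complex $V^+=\cdots\to V_1\to V_0\to N\to0$ with all $V_i\in\PP_C(S)$ is a
\emph{proper $C$-projective resolution} if $\Hom_S(TP,V^+)\cong\Hom_R(P,HV^+)$
is exact for every projective $R$-module $P$. This means that $HV^+$ is exact.
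\end{para}

\begin{para}\label{balance}
The groups $\Tor^R_i(C,M)$ can be computed from a free resolution of $C_R$ or
from a flat resolution of $M$. The groups $\Ext_S^i(C,N)$ can be computed from
a free resolution of ${}_SC$ or from an injective resolution of $N$.
See~\cite[(2.7.2), (2.7.6), (3.2.8)]{Wei}.
\end{para}

\section{Pairings}\label{sec:pair}

In this section $C$ may be any bimodule.

\begin{defn}
A \emph{pairing} $Z=(M,N)$ consists of an $R$-module $M$, an $S$-module $N$,
and a biadditive map $C\times M\to N$, written $(c,x)\mapsto c\cdot x$, such
that
\[
(sc)\cdot x=s(c\cdot x)\qquad\text{and}\qquad (cr)\cdot x=c\cdot(rx).
\]
We call $M$ the \emph{$R$-component} and $N$ the \emph{$S$-component}. A
\emph{morphism} is a pair of linear maps $(f,g)$ with
$g(c\cdot x)=c\cdot f(x)$. Kernels, cokernels, and exactness are taken
componentwise.

The multiplication can be recorded by either of the linear maps
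\[
t_Z\colon TM\to N,\quad c\otimes x\mapsto c\cdot x,\qquad\qquad
h_Z\colon M\to HN,\quad x\mapsto(c\mapsto c\cdot x),
\]
and both are natural in $Z$. The pairing $Z$ is
\begin{itemize}
\item \emph{$\otimes$-perfect} if $t_Z$ is bijective and
$\Tor^R_{\geqslant1}(C,M)=0$;
\item \emph{Hom-perfect} if $h_Z$ is bijective and
$\Ext_S^{\geqslant1}(C,N)=0$;
\item \emph{perfect} if it is both.
\end{itemize}
\end{defn}

\begin{obs}\label{dict}
An $R$-module $M$ gives the pairing $\TT M=(M,TM)$ with $c\cdot x=c\otimes x$.
Here $t=\id$ and $h=\mu_M$. An $S$-module $N$ gives the pairing $\HH N=(HN,N)$
with $c\cdot\varphi=\varphi(c)$. Here $h=\id$ and $t=\nu_N$. So the definitions
in~\ref{AB} say exactly that
\[
M\in\A_C(R)\iff\TT M\text{ is perfect},\qquad
N\in\B_C(S)\iff\HH N\text{ is perfect}.
\]
Every pairing $Z=(M,N)$ comes with morphisms
\begin{equation}\label{can}\tag{$\dagger$}
\TT M\xra{(\id,\,t_Z)}Z\xra{(h_Z,\,\id)}\HH N,
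\end{equation}
and these are isomorphisms if $Z$ is perfect. Thus
\emph{a perfect pairing $(M,N)$ has $M\in\A_C(R)$ and $N\in\B_C(S)$}.
\end{obs}

A pairing is of \emph{flat type} if it is isomorphic to $\TT F$ with $F$ flat,
and of \emph{injective type} if it is isomorphic to $\HH I$ with $I$ injective.
The next lemma tests a pairing by resolving it.

\begin{lem}\label{test}
Let $Z=(M,N)$ be a pairing.
\begin{enumerate}[\quad\rm(a)]
\item Let $\cdots\to W_1\to W_0\to Z\to0$ be a complex with exact
$R$-component and all $W_i$ of flat type. It is exact if and only if $Z$ is
$\otimes$-perfect.
\item Let $0\to Z\to W^0\to W^1\to\cdots$ be a complex with exact
$S$-component and all $W^i$ of injective type. It is exact if and only if $Z$
is Hom-perfect.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The $R$-component is a flat resolution $F\to M$. The bijections $t_{W_i}$
identify the $S$-component with $\cdots\to TF_1\to TF_0\to N\to0$, where the
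last map is $TF_0\to TM\xra{t_Z}N$. Exactness at $TF_i$ for $i\geqslant1$ means
that $\Tor_i^R(C,M)=0$. As $TM=\Coker(TF_1\to TF_0)$, exactness at $TF_0$ and
$N$ means that $t_Z$ is bijective.

(b) The $S$-component is an injective resolution $N\to I$. The bijections
$h_{W^i}$ identify the $R$-component with $0\to M\to HI^0\to HI^1\to\cdots$,
where the first map is $M\xra{h_Z}HN\to HI^0$. Exactness at $HI^i$ for
$i\geqslant1$ means that $\Ext^i_S(C,N)=0$. As $HN=\Ker(HI^0\to HI^1)$,
exactness at $M$ and $HI^0$ means that $h_Z$ is bijective.
\end{proof}

\section{Foxby equivalence}\label{sec:foxby}

From now on $C$ is semidualizing. In this section we test a pairing by
resolving $C$.

\begin{para}\label{matrices}
Fix free resolutions of ${}_SC$ and $C_R$:
\[
\cdots\xra{\,\cdot A_2\,}S^{p_1}\xra{\,\cdot A_1\,}S^{p_0}
\xra{\,\cdot a\,}C\to0,\qquad
\cdots\xra{\,B_2\cdot\,}R^{q_1}\xra{\,B_1\cdot\,}R^{q_0}
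\xra{\,b\cdot\,}C\to0.
\]
Elements of $S^p$ are rows and elements of $R^q$ are columns. The $A_i$ and
$B_i$ are finite matrices over $S$ and $R$, respectively, while $a$ is a column
and $b$ is a row with entries in $C$. For a pairing $Z=(M,N)$, left
multiplication on columns gives two complexes of abelian groups:
\begin{align*}
\Lambda(Z)&=\quad 0\to M\xra{\,a\cdot\,}N^{p_0}\xra{\,A_1\cdot\,}N^{p_1}
\xra{\,A_2\cdot\,}\cdots,\\
\Pi(Z)&=\quad\cdots\xra{\,B_2\cdot\,}M^{q_1}\xra{\,B_1\cdot\,}M^{q_0}
\xra{\,b\cdot\,}N\to0.
\end{align*}
The complex $N^{p_\bullet}=\Hom_S(S^{p_\bullet},N)$ computes $\Ext_S^*(C,N)$,
and $a\cdot$ is $h_Z$ followed by the inclusion of the kernel $HN$. The complex
$M^{q_\bullet}=R^{q_\bullet}\otimes_RM$ computes $\Tor^R_*(C,M)$, and $b\cdot$
is the projection onto the cokernel $TM$ followed by $t_Z$. Hence
\[
Z\text{ is Hom-perfect}\iff\Lambda(Z)\text{ is exact},\qquad
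Z\text{ is $\otimes$-perfect}\iff\Pi(Z)\text{ is exact}.
\]
\end{para}

\begin{lem}\label{types}
Pairings of flat type and pairings of injective type are perfect.
\end{lem}

\begin{proof}
Conditions~\ref{sd}(i) and (ii), computed from the resolutions above, say that
the following complexes are exact:
\begin{align*}
L&=\quad0\to R\xra{\,a\cdot\,}C^{p_0}\xra{\,A_1\cdot\,}C^{p_1}\to\cdots
&&\text{(columns; right $R$-modules)},\\
K&=\quad0\to S\xra{\,\cdot b\,}C^{q_0}\xra{\,\cdot B_1\,}C^{q_1}\to\cdots
&&\text{(rows; left $S$-modules)}.
\end{align*}
If $F$ is flat, then $\TT F$ is clearly $\otimes$-perfect, and
$\Lambda(\TT F)=L\otimes_RF$ is exact. If $I$ is injective, then $\HH I$ is
clearly Hom-perfect, and $\Pi(\HH I)=\Hom_S(K,I)$ is exact. In the last
identification a column $\varphi\in(HI)^{q}$ is the map $C^q\to I$,
$y\mapsto y\cdot\varphi$. The differentials agree because
$(yB_i)\cdot\varphi=y\cdot(B_i\varphi)$ and
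$(sb)\cdot\varphi=s(b\cdot\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We use Observation~\ref{dict}. If $M\in\A_C(R)$, then $(M,TM)$ is perfect, so
$TM\in\B_C(S)$. If $N\in\B_C(S)$, then $(HN,N)$ is perfect, so $HN\in\A_C(R)$.
On these classes $\mu$ and $\nu$ are isomorphisms by definition, so $T$ and $H$
are quasi-inverse equivalences between $\A_C(R)$ and $\B_C(S)$.
Lemma~\ref{types} gives $\PP(R)\subseteq\F(R)\subseteq\A_C(R)$ and
$\I(S)\subseteq\B_C(S)$. An equivalence restricts to an equivalence between any
full subcategory and its essential image. The images of these three
subcategories are $\PP_C(S)$, $\F_C(S)$, and $\I_C(R)$ by definition.
\end{proof}

\section{Characterizations of $\A_C$ and $\B_C$ and an application}
\label{sec:char}

We first characterize the perfect pairings, and then take components. A
\emph{two-sided resolution} of a pairing $Z$ is an exact complex
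\[
W=\ \cdots\to W_1\to W_0\to W^0\to W^1\to\cdots
\]
with all $W_i$ of flat type, all $W^i$ of injective type, and
$Z\cong\Coker(W_1\to W_0)$. The last condition is equivalent to
$Z\cong\Ker(W^0\to W^1)$.

\begin{prop}\label{twosided}
A pairing is perfect if and only if it has a two-sided resolution. In that case
one can take $W_i=\TT P_i$ with $P_i$ projective.
\end{prop}

\begin{proof}
Given a two-sided resolution of $Z$, apply Lemma~\ref{test} to its two halves.
Conversely, let $Z=(M,N)$ be perfect, and choose a projective resolution
$P\to M$ and an injective resolution $N\to I$. The morphisms~\eqref{can} give
complexes $\TT P\to Z\to0$ and $0\to Z\to\HH I$. They are exact by
Lemma~\ref{test}, and their splice is the required resolution.
\end{proof}

The counterpart of Theorem~\ref{thm2} for the Bass class is
\cite[(6.2)]{HW}.

\begin{thm}\label{thmB}
Let $N$ be an $S$-module. Then $N\in\B_C(S)$ precisely when some complex of
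$S$-modules
\[
Y=\ \cdots\to V_1\to V_0\to I^0\to I^1\to\cdots
\]
has the following properties:
\begin{enumerate}[\quad\rm(a)]
\item $Y$ is exact;
\item the $I^i$ are injective;
\item the $V_i$ are $C$-projective (alternatively, $C$-flat);
\item $\Ker(I^0\to I^1)\cong N$;
\item $\Hom_S(C,Y)$ is exact.
\end{enumerate}
For $N\in\B_C(S)$, one may take $Y$ to be the splice of any proper
$C$-projective resolution of $N$ with any injective resolution of $N$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm2} and~\ref{thmB}]
Let $(M,N)$ be a perfect pairing; every module in either class is a component
of one. Proposition~\ref{twosided} gives a two-sided resolution whose
components are
\begin{align*}
X&=\ \cdots\to P_1\to P_0\to HI^0\to HI^1\to\cdots,\\
Y&=\ \cdots\to TP_1\to TP_0\to I^0\to I^1\to\cdots,
\end{align*}
with the $P_i$ projective and the $I^i$ injective. These satisfy (a)--(d) of the
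two theorems. The terms of the resolution are perfect by Lemma~\ref{types}, so
$t\colon TX\to Y$ and $h\colon X\to HY$ are isomorphisms of complexes. This
gives (e) in both theorems.

For the converses, note that Lemma~\ref{types} and~\eqref{can} give
$\TT(HI)\cong\HH I$ for injective $I$, and $\HH(TF)\cong\TT F$ for flat $F$.
That is,
\begin{equation}\label{star}\tag{$*$}
\begin{gathered}
\TT U\text{ is of injective type when $U$ is $C$-injective},\\
\HH V\text{ is of flat type when $V$ is $C$-flat}.
\end{gathered}
\end{equation}
Suppose that $X$ or $Y$ satisfies (a)--(e), with the flat alternative allowed.
Conditions (a) and (e) say that $\TT X$, respectively $\HH Y$, is exact. By
\eqref{star}, condition (d), and the right exactness of $T$, respectively the
left exactness of $H$, it is a two-sided resolution of $\TT M$, respectively
$\HH N$. That pairing is perfect by Proposition~\ref{twosided}, so
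$M\in\A_C(R)$, respectively $N\in\B_C(S)$.

It remains to treat arbitrary splices, for which (b)--(d) hold by
construction. Let $M\in\A_C(R)$, let $P^+$ be an augmented flat resolution of
$M$, and let $U^+$ be a proper $C$-injective coresolution. The $R$-component of
$\TT P^+$ is exact, and so is the $S$-component of $\TT U^+$,
by~\ref{proper}. Since $\TT M$ is perfect, \eqref{star} and Lemma~\ref{test}
show that both complexes are exact. Hence so is their splice $\TT X$, which
gives (a) and (e). For $N\in\B_C(S)$, with a proper $C$-projective resolution
$V^+$ and an augmented injective resolution $I^+$, the same reasoning applies to
$\HH V^+$ and $\HH I^+$.
\end{proof}

The complexes of~\ref{matrices} also give the closure properties in
\cite[(4.5), (6.3)]{HW} directly, without Theorem~\ref{thm2} or a horseshoe
lemma.

\begin{cor}
The classes $\A_C(R)$ and $\B_C(S)$ are closed under summands, products,
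coproducts, filtered colimits, and extensions. In addition, $\A_C(R)$ is closed
under kernels of epimorphisms, and $\B_C(S)$ under cokernels of monomorphisms.
\end{cor}

\begin{proof}
The terms of $\Lambda(Z)$ and $\Pi(Z)$ are finite powers of the components of
$Z$. So $\Lambda$ and $\Pi$ are exact functors that commute with products,
coproducts, and filtered colimits. It follows that the perfect pairings are
closed under these operations and under summands, and that if two terms of a
short exact sequence of pairings are perfect, then so is the third. For the
first four operations, apply $\TT$ or $\HH$ to the given modules, perform the
operation on the resulting pairings, and take a component.

For the remaining claims, note that a short exact sequence of $R$-modules
ending in $M''\in\A_C(R)$ stays exact under $\TT$, as $\Tor_1^R(C,M'')=0$.
Likewise, a short exact sequence of $S$-modules starting in $N'\in\B_C(S)$
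stays exact under $\HH$, as $\Ext^1_S(C,N')=0$.
\end{proof}

\end{document}
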